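\documentclass{llncs}
\usepackage{amsmath,amssymb,enumitem,etoolbox}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\net}{net}
\newcommand{\Z}{\mathbb{Z}}
\AtEndEnvironment{proof}{\qed}

\title{Recursive Matching for Trees of Prescribed Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Constant-Factor Approximations and Lower Bounds}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the Prescribed-Depth Steiner Tree Problem, a root must be joined to terminals in a metric space by a shortest binary tree that has a given number of bifurcations on the path to each terminal. We give a deterministic $4$-approximation, to our knowledge the first constant factor even when all depths are equal. The algorithm computes one minimum-cost perfect matching per level and fixes the position of each bifurcation one round after creating it. The analysis charges the matchings to a flow derived from an optimal tree and shows that this delay makes the effect of earlier decisions decay geometrically. Placing bifurcations at midpoints instead can lose a logarithmic factor.

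We then consider shortest spanning trees isomorphic to a given tree. We obtain factor $4$ for binomial trees, factor $16$ for complete binary trees, and factor $O(\Delta)$ for balanced trees with at most $\Delta$ children per node. For these balanced trees, this removes the logarithm from the $O(\Delta\log n)$ guarantee of Hassin, Levin, and Sviridenko.
\end{abstract}

\section{Introduction}

Trees that distribute a signal on a chip should be short, but their shape is constrained because every bifurcation delays the signal. Repeater trees therefore limit the number of bifurcations on the paths to critical sinks~\cite{BHMRV}, and clock trees are often built on a complete binary topology~\cite{KCR}. The \textsc{Prescribed-Depth Steiner Tree Problem} isolates this constraint: each terminal comes with the number of bifurcations on its path from the root, and total length is to be minimized.

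Several neighboring problems are known to be hard. Ma{\ss}berg~\cite{Massberg} proved NP-hardness for prescribed depths in the rectilinear plane when all root paths must be shortest paths. Held and Rotter~\cite{HR} considered delay bounds that count both length and bifurcations. They ruled out constant factors for that problem unless $\mathrm P=\mathrm{NP}$ and gave a bicriteria algorithm. Papadimitriou and Yannakakis~\cite{PY} studied the search for a shortest spanning tree isomorphic to a given \emph{prototype}, which is NP-hard already for complete binary trees. For metric costs and prototypes of maximum degree $\Delta$, Hassin, Levin, and Sviridenko~\cite{HLS} obtained an $O(\Delta\log n)$-approximation. We know of no better previous bound for complete binary trees.

A natural way to meet depth requirements was used for clock routing by Kahng, Cong, and Robins~\cite{KCR}.

\begin{definition}[Recursive-matching algorithm]
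A recursive-matching algorithm builds the tree from its deepest level upwards. In each round it finds a minimum-cost perfect matching on the nodes of the current level and gives every matched pair a common parent.
\end{definition}

If parents are placed at terminals, each matching costs at most as much as a minimum Steiner tree, because an even set of vertices in a tree can be paired by edge-disjoint paths. This pairing argument underlies the cost-distance algorithms of Meyerson, Munagala, and Plotkin~\cite{MMP} and of Perner~\cite{Perner}. Applied separately to each round, it gives a factor equal to the number of rounds. A comparison with the minimum Steiner tree cannot give a constant, since prescribed depths can increase the optimum by a factor $\Omega(\log n)$.

\subsection{Problem setting and notation}

Throughout, $(V,c)$ is a finite pseudometric space. A multiset $Y$ of edges or arcs on $V$ has total length $c(Y)$.

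\begin{definition}[Prescribed-Depth Steiner Tree Problem]
We are given $(V,c)$, a root $r\in V$, terminals $T\subseteq V\setminus\{r\}$, and depths $b:T\to\Z_{\ge0}$. A solution is an arborescence with root $r$ and leaf set $T$, together with a map $p$ from its nodes to $V$ that fixes $r$ and $T$. The root has one child. All other non-leaves, called \emph{branch nodes}, have two children. The $r$--$t$ path must contain exactly $b(t)$ branch nodes. We minimize the sum of $c(p(x),p(y))$ over all edges $(x,y)$.
\end{definition}

Several nodes may have the same position. A solution exists if and only if Kraft's equality $\sum_{t\in T}2^{-b(t)}=1$ holds, which we assume. Put $H:=\max_t b(t)\le |T|-1$. The \emph{level} of a node other than $r$ is $H$ minus the number of branch nodes strictly above it. In particular, terminal $t$ has level $H-b(t)$.

\begin{definition}[Isomorphic Spanning Tree Problem]
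Given $(V,c)$ and a prototype tree $P$ with $n=|V|$ nodes, find a bijection $p$ from the nodes of $P$ to $V$ that minimizes $\sum_{\{x,y\}\in E(P)}c(p(x),p(y))$.
\end{definition}

We write $\OPT$ for the optimum of the instance under discussion.

A rooted tree is \emph{level-regular} if all leaves have the same depth and all nodes of height $j\ge1$ have the same number $d_j\ge2$ of children. Let $n_j$ be its number of nodes of height $j$. A prototype is \emph{balanced} if it consists of a level-regular \emph{skeleton} and $k\ge0$ \emph{extra leaves} attached to skeleton nodes of height $0$, such that the number of extra leaves below each skeleton node of height $j$ differs from $k/n_j$ by at most $1$. Complete $d$-ary trees are balanced. So is, for every $n$, a binary tree on $n$ nodes in which the two subtrees of each node differ in size by at most one.

\subsection{Our contributions}

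\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item \textbf{Main contribution: a constant factor for prescribed depths.}

\begin{theorem}[Prescribed depths]\label{thm:main}
The Prescribed-Depth Steiner Tree Problem has a deterministic polynomial-time $4$-approximation.
\end{theorem}

The algorithm keeps two possible positions for each new branch node and lets the next matching choose between them. Postponing positions is familiar from deferred-merge embedding in clock routing~\cite{DME,Edahiro}. Our contribution is the proof that a delay of one round gives a constant factor in every metric.

\item \textbf{Lower bounds for recursive matching.}

Theorem~\ref{thm:lower} establishes the logarithmic gap to the minimum Steiner tree. It also shows that midpoint placement has ratio $\Omega(\log n)$ and that the ratio of our algorithm is at least $2$.

\item \textbf{Spanning trees isomorphic to a prototype.}

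\begin{theorem}[Prescribed prototypes]\label{thm:proto}
The Isomorphic Spanning Tree Problem has deterministic polynomial-time approximation algorithms with factor
\begin{enumerate}[label=(\roman*)]
\item $4$ for binomial trees,
\item $16$ for complete binary trees,
\item $O(\Delta)$ for balanced prototypes with at most $\Delta$ children per node.
\end{enumerate}
\end{theorem}
\end{enumerate}

Sections~\ref{sec:alg}--\ref{sec:final} present and analyze the algorithm. The lower bounds follow in Section~\ref{sec:lower}, and the spanning-tree results in Section~\ref{sec:proto}.

\section{Algorithmic overview}\label{sec:alg}

Algorithm~\ref{alg} works on \emph{tokens}. A token $x$ of level $j$ has weight $2^j$ and a set $S(x)\subseteq V$ of one or two \emph{sites}. The cost of matching two tokens is
\[
K(x,y):=\min\{c(u,v):u\in S(x),\ v\in S(y)\}.
\]
This function need not satisfy the triangle inequality.

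\begin{algorithm}[H]
\caption{Recursive matching with deferred placement}\label{alg}
\DontPrintSemicolon
\KwIn{An integer $H\ge0$ and initial tokens of levels in $\{0,\dots,H\}$, each with one site, whose total weight is divisible by $2^{H+1}$}
\For{$j=0,\dots,H$}{
 $N_j\gets$ all tokens of level $j$, initial or created in round $j-1$\;
 $M_j\gets$ a minimum-cost perfect matching on $N_j$ with respect to $K$\;
 \ForEach{$\{x,y\}\in M_j$}{
  Fix $p(x)\in S(x)$ and $p(y)\in S(y)$ with $c(p(x),p(y))=K(x,y)$\;
  Create a token of level $j+1$ with children $x,y$ and sites $\{p(x),p(y)\}$\;
 }
}
\end{algorithm}

Merging preserves weight, and all tokens waiting for rounds after $j$ have weights divisible by $2^{j+1}$. Hence $|N_j|$ is even. We call $\{p(x),p(y)\}$ the \emph{matching edge} of $\{x,y\}\in M_j$ and write $A_j$ for the cost of $M_j$.

For a prescribed-depth instance, we supply a token of level $H-b(t)$ at each terminal $t$ and a token of level $H$ at $r$. The total weight is $2^{H+1}$, so $N_H$ consists of the root token and one other token. We make the latter the child of $r$. The tokens created before round $H$ become the branch nodes, and terminal $t$ has exactly $b(t)$ of them above it. Every branch node is placed at one of its children, so its two child edges together are as long as its matching edge. The resulting tree is therefore feasible and has length
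\begin{equation}\label{eq:length}
A_0+A_1+\dots+A_H.
\end{equation}
It is found with at most $|T|$ matching computations.

\subsection{Motivation}

\textit{Why is a comparison level by level difficult?}
After the first round, our nodes are no longer where the optimal nodes are. We maintain a set of arcs that accounts for the difference. Passing to the next level halves the length of these arcs, but also adds half the length of our own matching. If the matching is as long as the arcs, this bound makes no progress.

\textit{What does the delay gain?}
The added length pays for having chosen the wrong end of a matching edge. While both ends remain available, the next matching does not pay it. The error affects the algorithm only one round later, when it has been halved again.

\section{Analysis: Dyadic certificates}\label{sec:cert}

\subsection{Definitions}

A \emph{placement} of $N_j$ is a map $\pi$ with $\pi(x)\in S(x)$ for all $x\in N_j$. The placement chosen by the algorithm is denoted by $p_j$. Let $w_{>j}(v)$ be the total weight of the initial tokens at $v$ whose level exceeds $j$. For a multiset $Y$ of arcs, let $\net_Y(v)$ be the in-degree of $v$ minus its out-degree.

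\begin{definition}[Certificate]
Fix multisets of arcs $X_0,\dots,X_H$. A multiset $Y$ of arcs \emph{certifies} a placement $\pi$ of $N_j$ if, for every $v\in V$,
\begin{equation}\label{eq:cert}
2^j\bigl(|\pi^{-1}(v)|+\net_Y(v)\bigr)+w_{>j}(v)+\sum_{i>j}2^i\net_{X_i}(v)\equiv0\pmod{2^{H+1}}.
\end{equation}
We call $(X_0,\dots,X_H)$ a \emph{reference flow} if $X_0$ certifies the unique placement of $N_0$.
\end{definition}

Thus an arc of $X_i$ carries weight $2^i$, an arc of $Y$ carries weight $2^j$, and after these moves every vertex holds a multiple of $2^{H+1}$. In this section we fix a reference flow and put $O_j:=c(X_j)$. Unions of arc sets are taken with multiplicity.

\subsection{From certificates to matchings}

The first step is the pairing argument of~\cite{MMP,Perner}, applied to a certificate.

\begin{lemma}[Pairing]\label{lem:pair}
If $Y$ certifies some placement $\pi$ of $N_j$, then $A_j\le c(Y)$.
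\end{lemma}
\begin{proof}
Reducing \eqref{eq:cert} modulo $2^{j+1}$ shows that $|\pi^{-1}(v)|$ has the same parity as the degree of $v$ in the undirected multigraph $Y$. Pair tokens placed at the same vertex until at most one remains at each vertex. The remaining tokens lie exactly at the odd-degree vertices of $Y$. The edges of $Y$ decompose into cycles and paths that pair these vertices. Since $K(x,y)\le c(\pi(x),\pi(y))$, the triangle inequality for $c$ gives a perfect matching of cost at most $c(Y)$.
\end{proof}

\subsection{Two complementary placements}

We pass to the next level by pushing weight along an Eulerian orientation, as in bit-by-bit flow rounding~\cite{Cohen}. We keep the outcomes of both directions.

\begin{lemma}[Splitting a certificate]\label{lem:split}
Let $j<H$ and let $Y$ certify $p_j$. There are a partition $Y=Y^+\cup Y^-$ and placements $\pi^+,\pi^-$ of $N_{j+1}$ such that
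\begin{enumerate}[label=(\alph*)]
\item $\pi^+$ and $\pi^-$ put each token created in round $j$ at opposite ends of its matching edge;
\item $Y^+\cup X_{j+1}$ certifies $\pi^+$, and $Y^-\cup X_{j+1}$ certifies $\pi^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form the undirected multigraph consisting of $Y$ and the matching edges of $M_j$, counting loops twice in degrees. The matching edges contribute $|p_j^{-1}(v)|$ to the degree of $v$. By \eqref{eq:cert}, all degrees are even, so there is an orientation in which every in-degree equals the corresponding out-degree.

Let $Y^+$ consist of the arcs of $Y$ whose own direction agrees with this orientation, and let $Y^-$ consist of the others. Both sets keep their original directions. Let $\pi^+$ put each new token at the head of its oriented matching edge, and let $\pi^-$ put it at the tail. Initial tokens of level $j+1$ stay at their only site. This gives~(a).

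Let $h(v)$ and $t(v)$ count the heads and tails of matching edges at $v$. Then
\[
h(v)+t(v)=|p_j^{-1}(v)|,
\qquad
h(v)-t(v)+\net_{Y^+}(v)-\net_{Y^-}(v)=0.
\]
Consequently,
\[
|p_j^{-1}(v)|+\net_Y(v)
=2\bigl(h(v)+\net_{Y^+}(v)\bigr)
=2\bigl(t(v)+\net_{Y^-}(v)\bigr).
\]
Substitute either expression into \eqref{eq:cert}, and move the initial tokens of level $j+1$ and the arcs of $X_{j+1}$ into the first term. This gives~(b).
\end{proof}

\begin{proposition}[Recurrence]\label{prop:rec}
There are numbers $E_0,\dots,E_H\ge0$ with $A_0\le E_0=O_0$ such that, for $0\le j<H$,
\begin{align}
A_{j+1}&\le \tfrac12E_j+O_{j+1},\label{eq:A}\\
E_{j+1}&\le \tfrac12(E_j+A_j)+O_{j+1}.\label{eq:E}
\end{align}
\end{proposition}
\begin{proof}
We construct certificates $Y_j$ for the placements $p_j$ and set $E_j:=c(Y_j)$. Start with $Y_0:=X_0$. Lemma~\ref{lem:pair} gives $A_0\le E_0$.

Given $Y_j$, apply Lemma~\ref{lem:split}. One of $Y^+,Y^-$ has length at most $E_j/2$. Lemma~\ref{lem:pair} applies to both $\pi^+$ and $\pi^-$, which proves \eqref{eq:A}.

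It remains to certify $p_{j+1}$. For each token $z$ created in round $j$, let $Z^\pm$ contain an arc from $p_{j+1}(z)$ to $\pi^\pm(z)$. Then
\[
|p_{j+1}^{-1}(v)|+\net_{Z^\pm}(v)=|(\pi^\pm)^{-1}(v)|
\qquad(v\in V),
\]
so $Y^\pm\cup Z^\pm\cup X_{j+1}$ certifies $p_{j+1}$ for either sign. The position $p_{j+1}(z)$ is one end of the matching edge of $z$. By~(a), we therefore have $c(Z^+)+c(Z^-)=A_j$. The lengths of the two certificates sum to $E_j+A_j+2O_{j+1}$. Taking the shorter one as $Y_{j+1}$ proves \eqref{eq:E}.
\end{proof}

\section{Analysis: The approximation guarantee}\label{sec:final}

\begin{lemma}[An optimal tree as a reference flow]\label{lem:ref}
The tokens of a prescribed-depth instance have a reference flow with $\sum_jO_j=\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal solution. For each non-root node of level $j$, put into $X_j$ an arc from its position to the position of its parent. A terminal sends away exactly its own weight. A branch node of level $j$ receives $2^{j-1}$ twice and sends away $2^j$. The root has weight $2^H$ and receives another $2^H$. Summing over the nodes positioned at a vertex $v$ gives \eqref{eq:cert} for $j=0$ and $Y=X_0$.
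\end{proof}

By \eqref{eq:length}, the next bound implies Theorem~\ref{thm:main}. The extra copy of $A_H$ will be used in Section~\ref{sec:binary}.

\begin{proposition}[Total matching cost]\label{prop:total}
For a prescribed-depth instance, put $A:=\sum_{j<H}A_j$. Then $A+2A_H\le4\OPT$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:rec} to the flow from Lemma~\ref{lem:ref}, and put $E:=\sum_{j<H}E_j$. Summing \eqref{eq:E} and using $E_0=O_0$ gives $E\le\frac12(E+A)+\OPT$, that is,
\[
E\le A+2\OPT.
\]
Summing \eqref{eq:A} and using $A_0\le O_0$ then gives
\[
A+A_H\le\tfrac12E+\OPT\le\tfrac12A+2\OPT.
\]
Rearranging proves the claim.
\end{proof}

We also record how quickly an initial discrepancy disappears.

\begin{lemma}[Geometric decay]\label{lem:decay}
If a reference flow has $X_1=\dots=X_H=\emptyset$, then $A_j\le\frac52\left(\frac56\right)^jO_0$ for all $j$.
\end{lemma}
\begin{proof}
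Put $\Phi_j:=3E_j+2A_j$. Proposition~\ref{prop:rec} gives $\Phi_0\le5O_0$ and $\Phi_{j+1}\le\frac52E_j+\frac32A_j\le\frac56\Phi_j$. Finally, $A_j\le\Phi_j/2$.
\end{proof}

\section{Lower bounds for recursive matching}\label{sec:lower}

The \emph{midpoint rule} immediately places each new parent halfway along a shortest path between its children.

\begin{theorem}[Lower bounds]\label{thm:lower}
For every $h\ge1$ and each statement below, there is an instance with $n=2^h$ terminals, all of depth $h$, on which it holds.
\begin{enumerate}[label=(\roman*)]
\item The optimum is at least $h/4$ times the length of a minimum Steiner tree.
\item Recursive matching with the midpoint rule has ratio at least $h/2$.
\item Algorithm~\ref{alg} has ratio at least $2-1/n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put the root at $0$ and the terminals at $1,\dots,n$ on a line. A minimum Steiner tree has length $n$. Define $O_i$ as in Lemma~\ref{lem:ref}. For $j\ge1$, the distances from $2^j$ distinct integers to any point sum to at least $4^{j-1}$. Applying this to the $n/2^j$ optimal nodes of level $j$ and dividing by $2^j$ gives $n/4\le\sum_{i<j}2^{i-j}O_i$. Summing over $j=1,\dots,h$ yields $hn/4\le\OPT$.

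(ii) Take a complete binary tree whose leaves are the terminals, and give the edges between heights $j$ and $j+1$ length $2^j$. Join a new vertex $r$ to every terminal by an edge of length $2$, and use the shortest-path metric. Placing all branch nodes at $r$ shows $\OPT\le2n$.

Two siblings of height $j$ are joined through their parent by a path of length $2^{j+1}$. Every other path between nodes of height $j$ is longer: it either climbs higher in the tree or passes through $r$, in which case its length is at least $2(2^j+1)$. By induction, every round matches siblings and places the new nodes at their parents. Each of these $h$ rounds costs $n$.

(iii) Take a star with center $r$ and unit edges to the terminals. Then $\OPT\le n$. The algorithm uses $n-1$ matching edges of length $2$ and a root edge of length $1$.
\end{proof}

\section{Relation to the Isomorphic Spanning Tree Problem}\label{sec:proto}

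\subsection{Binomial and complete binary trees}\label{sec:binary}

The binomial tree $B_0$ is a single node. The tree $B_h$ consists of two copies of $B_{h-1}$ joined at their roots, and either end of the new edge may serve as its root. Below, a \emph{copy} of a point is a new point at distance zero from it.

\begin{proof}[of Theorem~\ref{thm:proto}(i)]
Let $n=2^h$. For each $z\in V$, run the algorithm with terminal set $V$, all depths equal to $h$, and a copy of $z$ as the root. By induction, the matching edges below a token of level $j$ form a copy of $B_j$ that can be rooted at either site of the token. Hence the matching edges of rounds $0,\dots,h-1$ form a spanning copy of $B_h$. Return the shortest tree found.

An optimal binomial tree with root $z$ gives a prescribed-depth solution of the same length: place a branch node at the root of every copy of $B_j$, $j\ge1$, in its recursive decomposition. Proposition~\ref{prop:total} now gives factor $4$.
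\end{proof}

\begin{proof}[of Theorem~\ref{thm:proto}(ii)]
Let $n=2^h-1$. By trying all points, we may assume that we know the root $z$ of an optimal spanning tree $P^*$. Consider the prescribed-depth instance with terminals $V\cup\{z'\}$, all of depth $h$, where $z'$ and the root are copies of $z$.

This instance has a solution of length at most $2c(P^*)$. Use the nodes of $P^*$ as branch nodes. From each inner node of $P^*$, go to its left child and then follow right children to a leaf. For $z'$, follow right children from the root. These paths are edge-disjoint, and each leaf ends exactly one of them. Attach to each leaf its own terminal and the terminal whose path ends there.

Run the algorithm on this instance. Proposition~\ref{prop:total} gives $A+2A_H\le8c(P^*)$. Each branch node $x$ has two distinct terminals as sites. One is $p(x)$; call the other $\lambda(x)$. A terminal is carried upwards until it is first not chosen. Thus $\lambda$ is a bijection from the branch nodes to all terminals except the position $\rho$ of the top branch node.

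Keep only the branch nodes, which form a complete binary tree on $n$ nodes, and move each $x$ to $\lambda(x)$. Put $e(x):=c(p(x),\lambda(x))$, so that $\sum_xe(x)=A$. An edge from $x$ to a child $y$ now has length at most $c(\lambda(x),p(y))+e(y)$. For fixed $x$, the first terms sum to at most $e(x)$. The total length is therefore at most $2A$.

If $\rho\ne z'$, move the node at $z'$ to $\rho$. This adds at most $3c(z',\rho)=3A_H$. The tree now uses each point of $V$ exactly once and has length at most $2A+3A_H\le16c(P^*)$.
\end{proof}

\subsection{Rounding fractional masses}

For other branching numbers, we use Algorithm~\ref{alg} as a rounding procedure. For nonnegative vectors $\sigma,\tau$ on $V$ with the same total, let $W(\sigma,\tau)$ be the minimum cost of transporting $\sigma$ to $\tau$. We use the following standard facts. The function $W$ is symmetric, satisfies the triangle inequality, and scales linearly with the masses. Between integral vectors there is an integral optimal transport. Routing along a tree shows that $W$ is at most the sum, over its edges, of the edge length times the absolute difference of the two masses on one side of the edge.

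We also need the following result of Goemans and Williamson~\cite{GW}. Call $f:2^V\to\{0,1\}$ \emph{proper} if $f(V)=0$, $f(S)=f(V\setminus S)$, and $f(S\cup S')\le\max\{f(S),f(S')\}$ for disjoint $S,S'$. Given an oracle for a proper function $f$, one can find in polynomial time a forest on $V$ all of whose components $C$ have $f(C)=0$, and whose length is at most twice that of any edge set with this property.

Fix
\[
L:=18,\qquad \kappa:=4\left(\tfrac53\right)^L,
\qquad\text{so that}\qquad
\kappa2^{-L}=4\left(\tfrac56\right)^{18}<\tfrac16.
\]

\begin{lemma}[Rounding]\label{lem:round}
Given $\sigma\in\mathbb Q_{\ge0}^V$ with integral total, one can compute $\nu\in\Z_{\ge0}^V$ with the same total, in time polynomial in the input size and $\sigma(V)$, such that
\[
W(\sigma,\nu)\le(\kappa-1)\,W(\sigma,\nu^*)+\tfrac13c(J).
\]
This holds for every $\nu^*\in\Z_{\ge0}^V$ with the same total and every edge set $J$ such that all components of $(V,J)$ have integral $\sigma$-mass.
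\end{lemma}
\begin{proof}
The function with $f(S)=1$ if and only if $\sigma(S)\notin\Z$ is proper. We can therefore find a forest $F$ with $c(F)\le2c(J)$ whose components have integral mass.

We first round along $F$, using the depth-first gate construction of~\cite{Perner} with a fixed offset. List each component in depth-first preorder, round the prefix sums of $\sigma$ down to multiples of $2^{-L}$, and let $\sigma'$ consist of their consecutive differences. Then $\sigma'\ge0$, and every component keeps its mass. Each subtree is an interval in the order, so its mass changes by less than $2^{-L}$. Hence
\[
W(\sigma,\sigma')\le2^{-L}c(F)\le2^{1-L}c(J).
\]

Put $2^L\sigma'(v)$ tokens of level $0$ at each $v$, and run Algorithm~\ref{alg} with $H=L-1$. Place each resulting token of level $L$ at one of its sites, and let $\nu$ count these tokens.

An integral optimal transport from $2^L\sigma'$ to $2^L\nu^*$, split into unit arcs, is a reference flow with only $X_0$ nonempty and $O_0=2^LW(\sigma',\nu^*)$. In round $j$, mass $2^{j-L}$ moves along each matching edge. Lemma~\ref{lem:decay} gives
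\[
W(\sigma',\nu)\le\sum_{j<L}2^{j-L}A_j
\le\tfrac{15}4\Bigl(\left(\tfrac53\right)^L-1\Bigr)W(\sigma',\nu^*)
\le(\kappa-1)W(\sigma',\nu^*).
\]
By the triangle inequality, $W(\sigma,\nu)\le(\kappa-1)W(\sigma,\nu^*)+\kappa W(\sigma,\sigma')$. The last term is at most $c(J)/3$.
\end{proof}

\subsection{Balanced prototypes}

Let $P$ be balanced, with skeleton heights $0,\dots,h$ and $k$ extra leaves. Thus $n_h=1$, $n_{j-1}=d_jn_j$, and $n=k+\sum_jn_j$. Let $u_j$ be the vector with value $n_j/n$ at every point. Fix an optimal solution, let $\nu_j^*$ be the indicator vector of its skeleton nodes of height $j$, and put $R_j^*:=W(u_j,\nu_j^*)$.

\begin{lemma}[Optimal levels are nearly uniform]\label{lem:uniform}
We have $\sum_jR_j^*\le3\OPT$.
\end{lemma}
\begin{proof}
Route all transports along the optimal tree. An edge to an extra leaf carries $\sum_jn_j/n\le1$ in total.

Consider the edge above a skeleton node of height $i$, and let $s$ be the number of nodes below this edge. Put $m:=n_{i+1}+\dots+n_h<n_i$. By balance, $s$ differs from $(n-m)/n_i$ by at most $1$, so $|s-n/n_i|\le2$. The $u_j$-mass below the edge therefore differs from $n_j/n_i$ by at most $2n_j/n$. The $\nu_j^*$-mass below it is $n_j/n_i$ for $j\le i$ and zero for $j>i$. In total, the edge carries at most $\sum_j2n_j/n+m/n_i\le3$.
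\end{proof}

For $j=0,\dots,h$ in turn, compute $\nu_j$ by applying Lemma~\ref{lem:round} to
\[
\sigma_j:=
\begin{cases}
u_j,&j<L,\\
(n_j/n_{j-L})\,\nu_{j-L},&j\ge L.
\end{cases}
\]
Each $\sigma_j$ has total $n_j\le n$, so this takes polynomial time. Put $R_j:=W(u_j,\nu_j)$ and $R:=\sum_jR_j$.

\begin{proposition}[Computed levels are nearly uniform]\label{prop:levels}
We have $R\le(6\kappa+26)\OPT$.
\end{proposition}
\begin{proof}
For $j<L$, use Lemma~\ref{lem:round} with $\nu^*=\nu_j^*$ and the whole optimal tree as $J$. This gives $R_j\le\kappa R_j^*+\frac13\OPT$.

Let $j\ge L$, and put $i:=j-L$ and $\theta:=n_j/n_i\le2^{-L}$. Then
\[
W(u_j,\sigma_j)=\theta R_i,
\qquad
W(\sigma_j,\nu_j^*)\le\theta R_i+R_j^*.
\]
Let $G_j$ consist of the optimal skeleton edges whose two ends have heights in $\{i,\dots,j\}$. Let $J$ consist of $G_j$ and the support of an integral optimal transport from $\nu_i$ to $\nu_i^*$. Then $c(J)\le c(G_j)+R_i+R_i^*$.

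Every component $C$ of $(V,J)$ has $\nu_i(C)=\nu_i^*(C)$. Moreover, $G_j$ connects each optimal node of height $j$ to its $1/\theta$ descendants of height $i$. Hence $\sigma_j(C)=\theta\nu_i^*(C)=\nu_j^*(C)$ is integral. Lemma~\ref{lem:round} and $\kappa\theta\le\frac16$ give
\begin{align*}
R_j&\le\theta R_i+(\kappa-1)(\theta R_i+R_j^*)+\tfrac13\bigl(c(G_j)+R_i+R_i^*\bigr)\\
&\le\tfrac12R_i+\kappa R_j^*+\tfrac13\bigl(c(G_j)+R_i^*\bigr).
\end{align*}
Each optimal edge belongs to at most $L$ sets $G_j$. Summing over all $j$ and using Lemma~\ref{lem:uniform} yields
\[
R\le\tfrac12R+\bigl(3\kappa+\tfrac13(2L+3)\bigr)\OPT.
\]
With $L=18$, this is the claimed bound.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:proto}(iii)]
We first embed $P$ without requiring distinct positions. Put $\nu_j(v)$ skeleton nodes of height $j$ at each point $v$. An integral optimal transport from $\nu_{j-1}$ to $d_j\nu_j$ assigns exactly $d_j$ children to every node of height $j$. The result is isomorphic to the skeleton. Since $u_{j-1}=d_ju_j$, its length $\Lambda$ satisfies
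\[
\Lambda\le\sum_{j=1}^h(R_{j-1}+d_jR_j)\le(\Delta+1)R.
\]
Fix an isomorphism and put every extra leaf at the position of its parent. Let $\eta$ count the extra leaves at each point. By balance, transporting $\eta$ to $(k/n_0)\nu_0$ along the embedded skeleton sends at most one unit over each edge. As $k/n_0\le\Delta$,
\[
W\bigl(\eta,(k/n_0)u_0\bigr)\le\Lambda+\Delta R_0\le(2\Delta+1)R.
\]

Now $(k/n_0)u_0+\sum_ju_j$ is the all-ones vector. The transport just described and the transports from $\nu_j$ to $u_j$ therefore define a fractional perfect matching between the nodes of $P$ and $V$. Charge a node its degree times the distance from its present position to its assigned point. Skeleton nodes have degree at most $\Delta+1$ and extra leaves have degree $1$. Hence the fractional matching costs at most $(\Delta+1)R+(2\Delta+1)R$.

The bipartite perfect matching polytope is integral, so a minimum-cost perfect matching is no more expensive. Move each node to its assigned point. By the triangle inequality, the resulting spanning tree has length at most
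\[
\Lambda+(3\Delta+2)R\le(4\Delta+3)(6\kappa+26)\OPT,
\]
where we used Proposition~\ref{prop:levels}.
\end{proof}

\section{Conclusion}

Recursive matching is a $4$-approximation for Steiner trees with prescribed depths when each branch node keeps both ends of its matching edge available for one more round. The same recurrence gives constant factors for spanning binomial trees and for all balanced prototypes of bounded degree. We have not optimized the large constant in Theorem~\ref{thm:proto}(iii).

The exact ratio of Algorithm~\ref{alg} lies between $2$ and $4$. If the numbers $b(t)$ are only upper bounds on the depths, Theorem~\ref{thm:main} still applies when their Kraft sum is $1$, since every feasible tree then attains all of them. Our analysis does not cover a smaller Kraft sum, where the algorithm must also decide how to distribute the slack.

\end{document}
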